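\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Peel}{\operatorname{Peel}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\sn}[1]{[\![#1]\!]}

\title{The Optimal Space Exponent for Euclidean Diameter Estimation\\ in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space needed to approximate the diameter of $n$ Euclidean points that survive a dynamic (turnstile) stream. Indyk's algorithm gives a $c$-approximation in $\tilde O(n^{2/(c^2-1)})$ space, while the best previous lower bound was $n^{\Omega(1/(c^2\log (c+1)))}$. We show that Indyk's exponent is exactly optimal. For every $c>1$ and $\eps>0$, any algorithm needs $n^{\min\{1,\,2/(c^2-1)\}-\eps}$ bits, even on streams of polynomial length. For linear sketches, and for the unbounded streams considered in earlier work, our bound is tight up to polylogarithmic factors.
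\end{abstract}

\section{Introduction}

A dynamic geometric stream~\cite{I04} inserts and deletes points of a grid $\{0,\dots,\Delta\}^d$. Its final frequency vector $v$ records how many copies of each point remain, and $\diam(v)$ is the Euclidean diameter of the support of $v$. In the \emph{$(r,c,n)$-diameter problem}, at most $n$ distinct points survive, and the algorithm must distinguish $\diam(v)\le r$ from $\diam(v)\ge cr$.

Without deletions, every approximation factor above $\sqrt2$ can be achieved by storing a constant number of points~\cite{AS15}. With deletions, the smallest known space bound comes from Indyk's embedding into $\ell_\infty$~\cite{I03}. It uses $\tilde O(n^{2/(c^2-1)})$ bits when the frequencies are polynomially bounded~\cite[Section~4]{PSW26}. Since sparse recovery uses $\tilde O(n)$ bits, the best known exponent is
\[
\rho(c):=\min\Big\{1,\ \frac{2}{c^2-1}\Big\}.
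\]

Padaki, Singal and Waingarten~\cite{PSW26} proved a lower bound of $n^{\Omega(1/(c^2\log (c+1)))}$ for algorithms that have bounded randomness and are correct on streams of unbounded length. Giliberti and Hajiaghayi~\cite{GH26} then obtained the same bound on short streams. Both results lose a factor $\log c$ and an unspecified constant in the exponent. They do not decide, for example, whether a $2$-approximation needs space $n^{2/3}$, or whether a $1.5$-approximation is possible in space $n^{0.99}$.

\subsection{Our Results}

Our main theorem shows that $\rho(c)$ is the correct exponent for every $c$. The algorithm may be nonlinear and may use unlimited public randomness.

\begin{theorem}\label{thm:main}
For every $c>1$ and $\eps>0$ there are constants $K$ and $\Delta$ such that, for all large $n$, the following holds for some $d\le K\log n$ and $r>0$. Any randomized streaming algorithm that solves the $(r,c,n)$-diameter problem in $\{0,\dots,\Delta\}^d$ with probability $2/3$, on strict turnstile streams of at most $n^K$ unit updates, uses at least $n^{\rho(c)-\eps}$ bits.
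\end{theorem}

Thus the exponent for a $2$-approximation is $2/3$, and space $n^{1-\Omega(1)}$ is possible exactly when $c>\sqrt3$.

In the model of~\cite{PSW26} we remove the loss of $n^\eps$ and allow $c$ to grow with $n$. There, $\calS^+(\calA,m)$ is the number of bits needed to describe the final states of $\calA$ on streams whose final frequencies are at most $m$.

\begin{theorem}\label{thm:long}
For all large $n$ and all $c>1$, the following holds for some $d=O(\log^3n)$, $\Delta=O(c^2\log^2n)$ and $r>0$. If $\calA$ has bounded randomness complexity and solves the $(r,c,n)$-diameter problem on all streams with sufficiently small constant error, then for every $m\ge1$,
\[
\calS^+(\calA,m)=\Omega\big((n/\log n)^{\rho(c)}\cdot\log(m+1)\big).
\]
The implied constant is absolute.
\end{theorem}

As in~\cite{PSW26}, $n$ bounds the \emph{final} support. The streams in Theorem~\ref{thm:main} have polynomially large multiplicities and intermediate supports, and $K$ is very large. The lower bound of~\cite{GH26} holds even when the support never exceeds $n$ and all frequencies are $0$ or $1$. We do not determine the optimal exponent under those additional promises.

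\subsection{Related Work}

\textbf{Lower bounds for diameter.} Khanna, Padaki, Singal and Waingarten~\cite{KPSW25} proved the first polynomial lower bound, for general metrics. They observed that random multiplicities hide a far point from a linear sketch whenever its column is spanned by the columns of the other points. We use this idea, as does~\cite{PSW26}, where the span is analyzed through Forster's transform and extremal polynomials. The proof in~\cite{GH26} uses submodularity of conditional entropy in a one-way communication game. That paper also gives a sublinear-space algorithm with fast updates for every $c>\sqrt3$.

\textbf{Reductions from streaming to linear sketching.} The reductions of~\cite{LNW14,KPSW25} need very long streams, and some hypothesis on the streams is unavoidable~\cite{KP20}. Hosseini, Lovett and Yaroslavtsev~\cite{HLY19} handle polynomial-length streams with modular updates, and Jiang, Liu and Yu~\cite{JLY26} handle integer updates. From this line of work we take the idea of feeding the algorithm many independent blocks and conditioning on its states between them. We need less than a linear sketch, and a short entropy argument suffices. It is in the spirit of~\cite{KV83} and of almost-periodicity~\cite{CS10}.

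\textbf{Sampling in matroids.} Section~\ref{sec:linear} uses the classical principal partition of a matroid (see~\cite{F09}), and the fact that a random sample spans a dense matroid (cf.~\cite{K98}). Lemma~\ref{lem:sample} is a variant of Clarkson's sampling argument~\cite{C95}.

\subsection{Technical Overview}

Consider first a linear sketch with $s$ rows, a uniformly random center $x$, and a standard Gaussian vector $g$. We show that the columns of roughly $s^{C^2}$ samples from $\mathcal N(x,I)$ span the column of $x+Cg$.

\paragraph{Two Clusters.} One cluster with far points $x\pm Cg$ has gap $\sqrt2\,C$, which would give exponent $2/c^2$. We instead use two clusters and push them apart along $g$, each carrying its own far point. The distance between the far points grows linearly in the offset, while the diameter of the clusters grows only to second order. The best offset gives gap $c=\sqrt{2C^2+1}$, so $1/C^2=2/(c^2-1)$.

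\paragraph{Moving the Center.} The principal partition sorts the points into at most $s$ layers, each with a threshold $\phi$ such that about $\phi$ samples around the center span it. When the center moves, the threshold of a point changes with the Gaussian measure of its layer. The functions $\sqrt{2\ln\phi}$ therefore have at most $s$ different gradients at a given center, each of norm at most $1$. In a random direction $g$, they all change at rate at most about $\sqrt{2\ln s}$. Integrating along a segment gives the bound $s^{C^2}$ and Theorem~\ref{thm:long}.

\paragraph{Polynomial-Length Streams.} The resulting linear relations may have exponentially large coefficients, which a short stream cannot hide. Substituting one relation into another multiplies the coefficients, so we can afford only a constant number of rounds of substitution. We therefore move the center in a constant number of steps. The difficulty is that exponentially many low-rank sets might gain measure in a step. Lemma~\ref{lem:transfer} shows that they behave as if there were only $s$ of them. Its proof intersects the offending sets for $k$ independent directions. A rank argument shows that these intersections have large measure, whereas they lie in a halfspace of small measure.

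\section{Preliminaries}

Write $E=\{0,\dots,\Delta\}^d$, $N=|E|$ and $\ell=\ln n$. For $S\subseteq E$, let $\Z^S$ be the set of integer vectors supported on $S$, and let $e_y$ be the unit vector of $y\in E$. A stream is \emph{strict turnstile} if no frequency is ever negative.

In Theorem~\ref{thm:main}, an algorithm with $\calS$ bits is a distribution over deterministic automata with at most $2^{\calS}$ states. This includes algorithms with a clock or with fresh random coins, at an additive cost of $O(\log n)$ bits. In Theorem~\ref{thm:long}, \emph{bounded randomness complexity} means that the number of random bits is finite and does not depend on the stream length.

Let $\gamma_x=\mathcal N(x,I_d)$ and $\gamma=\gamma_0$. For $z\sim\gamma$, $w\ne0$ and $t\ge0$ we use the standard bounds
\begin{equation}\label{eq:tails}
\Pr[\langle w,z\rangle\ge t]\le e^{-t^2/(2\|w\|^2)},\qquad
\Pr[\|z\|\ge\sqrt d+t]\le e^{-t^2/2}.
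\end{equation}
If $w=\Ex[z\mid z\in Q]$, then Jensen's inequality gives $e^{\|w\|^2}\le \Ex[e^{\langle w,z\rangle}\mid z\in Q]\le e^{\|w\|^2/2}/\gamma(Q)$. This is the level-one inequality
\begin{equation}\label{eq:level}
\big\|\Ex[z\mid z\in Q]\big\|\le\sqrt{2\ln(1/\gamma(Q))}.
\end{equation}

\section{Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:main}. Our instances have at most $2n+2$ surviving points. Replacing $n$ by $\lfloor n/2\rfloor-1$ and adjusting constants gives both theorems as stated.

\paragraph{The Hard Distribution.} Let $\zeta\in(0,1/5]$ be an accuracy parameter and $A$ a large absolute constant. Set
\[
C=\sqrt{\frac{1+10\zeta}{\rho(c)}},\quad b=\Big\lceil \frac{AC}{\zeta}\Big\rceil,\quad
d=\Big\lceil \frac{A\ell}{\zeta^2}\Big\rceil,\quad \Delta=b^2-1,\quad
r=(1+\zeta)\,b\sqrt{(2+C^{-2})d}.
\]
Let $f(t)$ be the distance from $t\in\R$ to $2b\Z$. We fold and round $\R^d$ onto the grid by
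\[
\pi(z)_i=\min\{\Delta,\lfloor b f(z_i)\rfloor\}.
\]
Let $\mu_x$ be the law of $\pi(z)$ for $z\sim\gamma_x$. It has full support on $E$. Since $\pi$ is periodic, we regard centers $x$ as points of the torus $\mathbb T=(\R/2b\Z)^d$. If $x$ is uniform on $\mathbb T$ and independent of $g$, then so is $x+ug$ for every fixed $u$. We use this fact repeatedly.

\begin{definition}[Hard Distribution]\label{def:hard}
Let $P,H$ be positive integers.
\begin{itemize}
\item Draw $x$ uniformly from $\mathbb T$ and $g\sim\gamma$. Put $x^\pm=x\pm g/(2C)$ and $y^\pm=\pi(x^\pm\pm Cg)$.
\item Let $S^\pm$ be the set formed by $n$ independent samples from $\mu_{x^\pm}$, and let $S=S^+\cup S^-$.
\item Let $v^0\in\Z^S$ have independent uniform entries in $\{1,\dots,H\}$ on $S$. Put $v^1=v^0+P(e_{y^+}+e_{y^-})$.
\end{itemize}
\end{definition}

\begin{claim}\label{claim:gap}
With probability $1-O(1/n)$, we have $\diam(v^0)\le r$ and $\diam(v^1)\ge cr$.
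\end{claim}

\begin{proof}
Before $\pi$ is applied, the difference of two samples is a centered Gaussian whose coordinates have variance at most $2+C^{-2}$. The map $f$ is $1$-Lipschitz, and rounding changes distances by at most $\sqrt d$. By~\eqref{eq:tails} and a union bound, with probability $1-O(1/n)$,
\[
\diam(v^0)\le b\sqrt{2+C^{-2}}\,(\sqrt d+\sqrt{6\ell})+\sqrt d\le r.
\]

Put $u=C+1/(2C)$. The variables $\xi_i=f(x_i+ug_i)-f(x_i-ug_i)$ are independent and satisfy $|\xi_i|\le2u|g_i|$. Equality holds unless a multiple of $b$ lies between the two arguments, which has probability at most $2u|g_i|/b$ given $g_i$. Hence $\Ex\xi_i^2\ge4u^2(1-O(C/b))$. By Bernstein's inequality, with probability $1-O(1/n)$,
\[
\|y^+-y^-\|\ge(1-\zeta)\,2ub\sqrt d=\frac{1-\zeta}{1+\zeta}\sqrt{2C^2+1}\cdot r .
\]
Finally, $2C^2+1\ge(1+20\zeta/3)(2/\rho(c)+1)\ge\big(\frac{1+\zeta}{1-\zeta}\big)^2c^2$.
\end{proof}

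\paragraph{Graded Closures.} The next definition abstracts spanning with bounded coefficients. Put $M_j=(3N)^{3^j}$ and $\omega_j=\log_2M_{j+1}$. One should think of $\cl_j(S)$ as the points expressible from $S$ with integer coefficients of total size at most $M_j$.

\begin{definition}\label{def:closure}
A \emph{graded closure of rank at most $s$} assigns a set $\cl_j(S)\subseteq E$ to each $S\subseteq E$ and each integer $j\ge0$. This set contains $S$ and is monotone in both $S$ and $j$. Moreover:
\begin{itemize}
\item[(C1)] $\cl_j(\cl_j(S))\subseteq\cl_{j+1}(S)$.
\item[(C2)] If $z_1,\dots,z_k\in\cl_j(B\cup G)$ and $z_i\notin\cl_{j+1}(B\cup\{z_1,\dots,z_{i-1}\})$ for every $i$, then $k\le\omega_j|G|$.
\item[(C3)] $\cl_0(G)=E$ for some $G$ with $|G|\le s$.
\end{itemize}
\end{definition}

Every small-space algorithm yields a graded closure of small rank.

\begin{lemma}[Deferred to Section~\ref{sec:reduction}]\label{lem:reduction}
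Let $\calA$ use $\calS$ bits, let $0<\kappa<1$, and put $R=\lceil(N/\kappa)^3\rceil$. There is a random function $\acc:\Z^E\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] For each $v\ge0$, $\Ex[\acc(v)]$ is the probability that $\calA$ outputs $1$ on a certain random strict turnstile stream with final vector $v$ and length at most $2RN+\|v\|_1$.
\item[(ii)] With probability at least $0.99$, there is a graded closure of rank at most $\calS+\log_2(200R)$ such that, whenever $y\in\cl_j(S)$, some $a\in\Z^S$ satisfies
\[
\|a\|_1\le M_j\qquad\text{and}\qquad|\acc(v+e_y)-\acc(v+a)|\le M_j\kappa\quad\text{for all }v\in\Z^E.
\]
\end{itemize}
\end{lemma}

\paragraph{A Cluster Spans Its Far Point.} The core of the proof is the following statement, which does not mention algorithms.

\begin{lemma}[Main Lemma, deferred to Section~\ref{sec:main}]\label{lem:main}
Fix $c$, $\zeta$ and $0<\sigma<C^{-2}$. There is a constant $j$ with the following property. Let $x$ be uniform on $\mathbb T$, let $g\sim\gamma$, and let $S$ consist of $n$ independent samples from $\mu_x$. Then, uniformly over graded closures of rank at most $n^\sigma$,
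\[
\Pr[\pi(x+Cg)\in\cl_j(S)]=1-o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<\rho(c)$. Choose constants $\zeta$ and $\sigma$ with $\rho(c)-\eps<\sigma<C^{-2}$. Then $\Delta$ is constant and $N=n^{O(1)}$. Take $j$ from Lemma~\ref{lem:main}, and set $P=1$, $H=100M_j$ and $\kappa=1/H$. The streams of Lemma~\ref{lem:reduction} for $v^0$ and $v^1$ have length at most $n^K$, where $K$ depends only on $c$ and $\eps$. If $\calA$ is correct on such streams, Claim~\ref{claim:gap} gives
\begin{equation}\label{eq:advantage}
\Ex[\acc(v^1)-\acc(v^0)]\ge1/3-o(1).
\end{equation}

Suppose that $\calA$ uses at most $n^{\rho(c)-\eps}$ bits, and fix an outcome of $\acc$ satisfying (ii). Its closure has rank at most $n^\sigma$ and is independent of the instance. Apply Lemma~\ref{lem:main} to $(x^+,g)$ and to $(x^-,-g)$. With probability $1-o(1)$, both $y^+$ and $y^-$ lie in $\cl_j(S)$.

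Fix such $S$ and $y^\pm$. Using (ii) twice gives $a\in\Z^S$ with $\|a\|_1\le2M_j$ and $|\acc(v^1)-\acc(v^0+a)|\le0.02$ for all values of $v^0$. Also $\dtv(v^0,v^0+a)\le\|a\|_1/H\le0.02$. The left side of~\eqref{eq:advantage} is therefore at most $0.01+0.04+o(1)$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Fix a graded closure of rank at most $n^\sigma$, and a constant $D\ge1$ with $d\le D\ell$. All levels $j$ below are constants, so $\omega_j=O(\ell)$. All asymptotic estimates are uniform in the closure, the center and the subsets of $E$ involved.

\begin{definition}
Let $\nu$ be a measure on $E$. A pair $(B,U)$ of subsets of $E$ is \emph{$j$-sparse for $\nu$} if
\[
\nu\big(U\cap\cl_j(B\cup G)\big)\le|G|\qquad\text{for every }G\subseteq E.
\]
\end{definition}

We first show that the points left unspanned by a sample are sparse.

\begin{lemma}\label{lem:sample}
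Fix $B,W\subseteq E$. Let $S$ consist of $m$ independent samples from a distribution $\mu$ on $E$, and put $U=W\setminus\cl_{j+1}(B\cup(S\cap W))$. With probability $1-o(1)$, the pair $(B,U)$ is $j$-sparse for $m\mu/\ell^2$.
\end{lemma}

\begin{proof}
For $G=\emptyset$, the set $U\cap\cl_j(B\cup G)$ is empty. Fix $G\ne\emptyset$ and reveal the samples in order. Call a sample \emph{new} if it lies in $W\cap\cl_j(B\cup G)$ but outside $\cl_{j+1}(B\cup S')$, where $S'$ is the set of earlier samples in $W$. By (C2), at most $\omega_j|G|\le\ell^2|G|/2$ samples are new.

If $G$ violates sparsity, then every draw had conditional probability greater than $\ell^2|G|/m$ of being new. By comparison with a binomial variable and the Chernoff bound, this happens with probability at most $e^{-\ell^2|G|/8}$. There are at most $N^k$ sets $G$ of size $k$, and $\sum_{k\ge1}N^ke^{-\ell^2k/8}=o(1)$.
\end{proof}

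The next lemma shows that sparsity survives a short random move of the center. The constant $2$ in its statement determines the final exponent.

\begin{lemma}\label{lem:transfer}
For every $\beta>0$ there is $\eta_0>0$ such that the following holds for all constants $\eta\in(0,\eta_0]$, $\alpha\in[0,1]$ and $j$. Suppose that $(B,U)$ is $(j+2)$-sparse for $n^\alpha\mu_x$. Then, with probability $1-o(1)$ over $g\sim\gamma$, it is $j$-sparse for
\[
n^{\alpha-\eta(2\sqrt{\alpha\sigma}+\beta)}\,\mu_{x+\eta g}.
\]
\end{lemma}

\begin{proof}
Put $\theta=6D\eta$. Choose a large integer $k\ge2$ and then a small $\eta_0$, so that $\theta\le1$ and, for all $\alpha\in[0,1]$ and $\eta\le\eta_0$,
\begin{equation}\label{eq:choice}
\sqrt{2(\alpha+2k\theta)}\,\Big(\sqrt{D/k}+\sqrt{2(\sigma+\theta+1/k)}\Big)<2\sqrt{\alpha\sigma}+\beta/2.
\end{equation}
Identify each subset of $E$ with its preimage in $\R^d$ under $z\mapsto\pi(x+z)$. The two measures in the statement become $\nu=n^\alpha\gamma$ and $\nu_g=n^{\alpha-\eta(2\sqrt{\alpha\sigma}+\beta)}\gamma_{\eta g}$. With $\tau=(2\sqrt{\alpha\sigma}+\beta/2)\ell$, we have
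\begin{equation}\label{eq:density}
\frac{d\nu_g}{d\nu}(z)\le n^{-\eta\beta/2}\,e^{\eta(\langle g,z\rangle-\tau)}.
\end{equation}
Sparsity and (C3) give $\nu(U)\le n^\sigma$.

Call $g$ \emph{bad} if $\|g\|^2\le2D\ell$ and some $G(g)\subseteq E$ satisfies $\nu_g(U\cap\cl_j(B\cup G(g)))>|G(g)|$. We take the first such set in a fixed order. Since $\Pr[\|g\|^2>2D\ell]=o(1)$, it suffices to derive a contradiction, for large $n$, from $\Pr[g\text{ is bad}]\ge1/\ell$.

\medskip\noindent\emph{Step 1: Low-rank sets inside halfspaces.}
For bad $g$, the set $G(g)$ is nonempty, by sparsity and~\eqref{eq:density}. Define
\[
F(g)=\{z\in U\cap\cl_j(B\cup G(g)):\ \tau\le\langle g,z\rangle\le5D\ell\}.
\]
By sparsity and~\eqref{eq:density}, the part of $U\cap\cl_j(B\cup G(g))$ with $\langle g,z\rangle<\tau$ has $\nu_g$-measure at most $n^{-\eta\beta/2}|G(g)|$. Under $\gamma_{\eta g}$, the variable $\langle g,z\rangle$ has mean and variance at most $2D\ell$. So the part with $\langle g,z\rangle>5D\ell$ has $\nu_g$-measure at most $n\cdot n^{-9D/4}\le1/n$. It follows that $\nu_g(F(g))\ge|G(g)|/2$, and by~\eqref{eq:density},
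\[
\nu(F(g))\ge|G(g)|\,n^{-5D\eta}/2.
\]

There is $q\ge1$ such that, with probability $\Omega(\ell^{-2})$, the vector $g$ is bad and $q/2<|G(g)|\le q$. For all other $g$, redefine $F(g)=G(g)=\emptyset$. Let $p(z)=\Pr_g[z\in F(g)]$. Then
\[
\int p(z)\,d\nu(z)=\Omega(qn^{-5D\eta}\ell^{-2}).
\]
The points with $p(z)<n^{-3}$ contribute at most $n^{-2}$, which is negligible. The remaining values of $p(z)$ fall into $O(\ell)$ dyadic ranges. Hence there is $p>0$ such that $Z=\{z:p(z)\ge p\}\subseteq U$ satisfies
\begin{equation}\label{eq:p}
p\,\nu(Z)\ge qn^{-\theta},\qquad\text{and consequently}\qquad p\ge n^{-\sigma-\theta}.
\end{equation}
Put $h=\lceil\nu(Z)/(2kq)\rceil$. Then
\begin{equation}\label{eq:h}
k(h-1)q\le\nu(Z)/2\qquad\text{and}\qquad ph\ge n^{-\theta}/(2k).
\end{equation}

\medskip\noindent\emph{Step 2: Intersections are rarely nonempty.}
Draw independent standard Gaussian vectors $g_1$ and $g_{i,t}$, for $2\le i\le k$ and $1\le t\le h$. For $\mathbf t=(t_2,\dots,t_k)\in[h]^{k-1}$, let
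\[
I_{\mathbf t}=F(g_1)\cap\bigcap_{i=2}^kF(g_{i,t_i}),\qquad
G_{\mathbf t}=\bigcup_{i=2}^k\ \bigcup_{t<t_i}G(g_{i,t}).
\]
Call $\mathbf t$ \emph{fresh} if $I_{\mathbf t}\not\subseteq\cl_{j+2}(B\cup G_{\mathbf t})$. In that case, let $z_{\mathbf t}\in E$ be the image of a point witnessing this.

List the fresh tuples in lexicographic order. If $\mathbf t'$ precedes $\mathbf t$, then $t'_i<t_i$ for some $i$, so
\[
z_{\mathbf t'}\in\cl_j(B\cup G(g_{i,t'_i}))\subseteq\cl_j(B\cup G_{\mathbf t}).
\]
By (C1), $z_{\mathbf t}$ is therefore outside the level-$(j+1)$ closure of $B$ together with the earlier witnesses. All witnesses lie in $\cl_j(B\cup G(g_1))$. By (C2), at most $\omega_jq$ tuples are fresh.

Some fixed tuple $\mathbf t$ is thus fresh with probability at most $\omega_jq/h^{k-1}$. The set $G_{\mathbf t}$ is independent of the $k$ vectors defining $I_{\mathbf t}$, so we may fix a value $G^*$ of $G_{\mathbf t}$ that preserves this bound. Let $Z^*=Z\setminus\cl_{j+2}(B\cup G^*)$. By sparsity and~\eqref{eq:h}, $\nu(Z^*)\ge\nu(Z)-|G^*|\ge\nu(Z)/2$. For independent $g_1,\dots,g_k\sim\gamma$ and $I=Z^*\cap\bigcap_{i}F(g_i)$, we conclude that
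\begin{equation}\label{eq:inter}
\Pr[I\ne\emptyset]\le\frac{\omega_jq}{h^{k-1}},\qquad
\Ex[\nu(I)]=\int_{Z^*}p(z)^k\,d\nu(z)\ge\frac{p^k\nu(Z)}2.
\end{equation}

\medskip\noindent\emph{Step 3: Intersections have small measure.}
Let $\bar g=\frac1k\sum_ig_i$ and
\[
\Lambda=\sqrt{D\ell/k}+\sqrt{2(\sigma+\theta+1/k)\ell}.
\]
By~\eqref{eq:tails} and~\eqref{eq:p}, $\Pr[\|\bar g\|>\Lambda]\le n^{-k(\sigma+\theta)-1}\le p^k/n$. Every $z\in I$ satisfies $\langle\bar g,z\rangle\ge\tau$. Hence $\nu(I)\le n^\alpha e^{-\tau^2/(2\Lambda^2)}$ whenever $\|\bar g\|\le\Lambda$, and $\nu(I)\le\nu(Z)$ always. Combining these bounds with~\eqref{eq:inter},
\[
\frac{p^k\nu(Z)}2\le\frac{p^k\nu(Z)}n+\frac{\omega_jq}{h^{k-1}}\,n^\alpha e^{-\tau^2/(2\Lambda^2)}.
\]
For large $n$, rearranging and applying~\eqref{eq:p} and~\eqref{eq:h} gives
\[
e^{\tau^2/(2\Lambda^2)}\le4\omega_jn^\alpha\cdot\frac{q}{p\,\nu(Z)}\cdot(ph)^{-(k-1)}
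\le4\omega_j(2k)^{k-1}n^{\alpha+k\theta}\le n^{\alpha+2k\theta}.
\]
Thus $\tau\le\Lambda\sqrt{2(\alpha+2k\theta)\ell}$, contradicting~\eqref{eq:choice}.
\end{proof}

To iterate this lemma, we track points that are spanned by samples which are themselves spanned, to a prescribed depth.

\begin{definition}
A \emph{peeling sequence} $(W_i)\sim\Peel(x,\alpha,j)$ is given by $W_0=E$ and
\[
W_{i+1}=W_i\cap\cl_j(S_i\cap W_i),
\]
where each $S_i$ consists of $\lceil n^\alpha\rceil$ fresh independent samples from $\mu_x$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $\beta,\eta$ be as in Lemma~\ref{lem:transfer}, and let the constants $\alpha,\alpha'\in[0,1]$ satisfy $\alpha'<\alpha-\eta(2\sqrt{\alpha\sigma}+\beta)$. There is a constant $J$ such that the following holds for every $x$ and all constants $i,j$. Draw $g\sim\gamma$, and then independently draw
\[
(W'_t)\sim\Peel(x+\eta g,\alpha',j)\qquad\text{and}\qquad(W_t)\sim\Peel(x,\alpha,j+4J).
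\]
Then $W'_{iJ}\subseteq W_i$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $2\xi=\alpha-\eta(2\sqrt{\alpha\sigma}+\beta)-\alpha'$ and $J=\lceil1/\xi\rceil+2$. Write $S'_t$ and $S_t$ for the samples of the two sequences. We use induction on $i$, the case $i=0$ being trivial.

Take $J$ disjoint batches of $\lfloor n^\alpha/J\rfloor$ draws from $S_i$. For $0\le t\le J$, let $B_t$ be the set of points of the first $t$ batches that lie in $W_i$, and put
\[
j_t=j+4t,\qquad U_t=W_i\setminus\cl_{j_t}(B_t).
\]
By Lemma~\ref{lem:sample}, with probability $1-o(1)$ every pair $(B_t,U_{t+1})$ with $t<J$ is $(j_t+3)$-sparse for $n^{\alpha-\xi}\mu_x$. These pairs are independent of $g$. So by Lemma~\ref{lem:transfer}, with probability $1-o(1)$,
\begin{equation}\label{eq:sparse}
(B_t,U_{t+1})\text{ is $(j_t+1)$-sparse for }n^{\alpha'+\xi}\mu_{x+\eta g}\quad\text{for all }t<J.
\end{equation}

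Fix $g$, the samples $S_0,\dots,S_i$, and the samples $S'_0,\dots,S'_{iJ-1}$, so that both~\eqref{eq:sparse} and $W'_{iJ}\subseteq W_i$ hold. Put $V_t=W'_{iJ+t}$ and $G_t=S'_{iJ+t}\cap V_t\cap U_t$. Since $V_t\subseteq W_i$, every point of $S'_{iJ+t}\cap V_t$ lies in $G_t$ or in $\cl_{j_t}(B_t)$. By (C1),
\begin{equation}\label{eq:V}
V_{t+1}\subseteq\cl_{j_t+1}(B_t\cup G_t).
\end{equation}
Conditioned on the samples preceding $S'_{iJ+t+1}$, statements~\eqref{eq:sparse} and~\eqref{eq:V} bound the expectation of $|G_{t+1}|$ by
\[
\lceil n^{\alpha'}\rceil\cdot\mu_{x+\eta g}(V_{t+1}\cap U_{t+1})\le2n^{-\xi}|G_t|.
\]
Hence $\Ex|G_{J-1}|\le n(2n^{-\xi})^{J-1}=o(1)$. When $G_{J-1}=\emptyset$, \eqref{eq:V} gives $V_J\subseteq W_i\cap\cl_{j+4J}(S_i\cap W_i)=W_{i+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\beta=(C^{-2}-\sigma)/3$. Choose an integer $k$ with $\eta:=(C-1)/k\le\min\{\eta_0,\beta\}$. For $0\le t\le k$, put
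\[
u_t=1+t\eta,\qquad\alpha_t=u_t^2/C^2,\qquad x_t=x+(C-u_t)g.
\]
Each $x_t$ is independent of $g$, and $x_{t-1}=x_t+\eta g$. Moreover,
\[
\frac{\alpha_t-\alpha_{t-1}}\eta-2\sqrt{\alpha_t\sigma}
=\frac{2u_t}C\Big(\frac1C-\sqrt\sigma\Big)-\frac\eta{C^2}\ge C^{-2}-\sigma-\eta>\beta.
\]
So Lemma~\ref{lem:step} applies with $(\alpha,\alpha')=(\alpha_t,\alpha_{t-1})$, and gives a constant $J_t$. Let $j_0=1$ and $j_t=j_{t-1}+4J_t$. Given $x$ and $g$, draw independent sequences $W^{(t)}\sim\Peel(x_t,\alpha_t,j_t)$. Since $x_k=x$ and $\alpha_k=1$, we may use $S$ as the first sample of $W^{(k)}$. With $i^*=J_1\cdots J_k$, the $k$ applications of Lemma~\ref{lem:step} show that, with probability $1-o(1)$,
\[
W^{(0)}_{i^*}\subseteq W^{(1)}_{i^*/J_1}\subseteq\dots\subseteq W^{(k)}_1=\cl_{j_k}(S).
\]

It remains to show that $y=\pi(x+Cg)=\pi(x_0+g)$ lies in $W^{(0)}_{i^*}$. Given $x_0$, this point has law $\mu_{x_0}$ and is independent of $W^{(0)}$. Apply Lemma~\ref{lem:sample} at level $0$ with $B=\emptyset$ and $W=W^{(0)}_i$, and take the set $G$ from (C3). With probability $1-o(1)$,
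\[
\mu_{x_0}\big(W^{(0)}_i\setminus W^{(0)}_{i+1}\big)\le\ell^2n^{\sigma-1/C^2}=o(1).
\]
Summing over the constantly many $i<i^*$ completes the proof.
\end{proof}

\subsection{From Streaming Algorithms to Graded Closures}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Draw independent uniform vectors $X_1,\dots,X_R\in\{0,1\}^E$, and put $Y=\sum_iX_i$. The stream for $v$ consists of the blocks $X_1,\dots,X_R,v-Y$. Each block is written as unit updates, one coordinate at a time in a fixed order. Within a block every frequency moves monotonically between two nonnegative values, so the stream is strict turnstile. Its length is at most $2RN+\|v\|_1$.

The \emph{transcript} consists of the algorithm's randomness and its states after each of the first $R$ blocks. Its law does not depend on $v$. Given the transcript, the $X_i$ are independent, and $X_i$ is uniform on the set $A_i$ of blocks that cause the $i$-th transition. The output is a fixed function of $v-Y$, which we extend arbitrarily to all of $\Z^E$. Let $\acc(v)$ be the conditional probability that this function equals $1$. This proves (i).

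There are at most $2^{\calS}$ possible transitions from each state. So with probability at least $0.99$, every $A_i$ has density at least $2^{-\calS}/(100R)$ in $\{0,1\}^E$. Condition on such a transcript, and define
\[
\sn w=\dtv(Y,Y+w)\qquad\text{for }w\in\Z^E.
\]
This function is symmetric and subadditive, and $|\acc(v+w)-\acc(v)|\le\sn w$. Let
\[
\cl_j(S)=\{y\in E:\ \sn{e_y-a}\le M_j\kappa\text{ for some }a\in\Z^S\text{ with }\|a\|_1\le M_j\}.
\]
These sets contain $S$ and are monotone, so it remains to check (C1)--(C3).

For (C1), substituting level-$j$ relations into a level-$j$ relation gives coefficients of total size at most $M_j^2\le M_{j+1}$. The error is at most $(M_j+M_j^2)\kappa\le M_{j+1}\kappa$.

For (C2), the points $z_i$ are distinct, so $k\le N$. Choose $a_i\in\Z^G$ and $a'_i\in\Z^B$ with $\|a_i\|_1+\|a'_i\|_1\le M_j$ and $\sn{e_{z_i}-a_i-a'_i}\le M_j\kappa$. The subset sums of the $a_i$ take at most $(2NM_j+1)^{|G|}\le2^{\omega_j|G|}$ values. If $k>\omega_j|G|$, then two of them coincide, so $\sum_i\chi_ia_i=0$ for some nonzero $\chi\in\{0,\pm1\}^k$. Then $\sn{\sum_i\chi_i(e_{z_i}-a'_i)}\le NM_j\kappa$. Since $N+NM_j\le M_{j+1}$, the last $z_i$ with $\chi_i\ne0$ lies in $\cl_{j+1}(B\cup\{z_1,\dots,z_{i-1}\})$, a contradiction.

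For (C3), independence of the $X_i$ implies that $\sum_iI(X_i;Y)$ is at most the entropy of $Y$, which is at most $N\ln(R+1)$. For large $N$, some $i$ therefore has $I(X_i;Y)\le\kappa^2/8$. Write $Y'=Y-X_i$. By Pinsker's and Jensen's inequalities,
\[
\Ex_{a\in A_i}\big[\dtv(Y'+a,Y)\big]\le\kappa/4.
\]
Let $A'$ be the set of $a\in A_i$ for which this distance is at most $\kappa/2$. It has density at least $2^{-\calS}/(200R)$. For $a,a'\in A'$ we have $\dtv(Y'+a,Y'+a')\le\kappa$, and adding the independent vector $X_i$ gives $\sn{a-a'}\le\kappa$.

If $|G|>\calS+\log_2(200R)$, then two distinct members of $A'$ agree outside $G$. Their difference is a nonzero $w\in\{0,\pm1\}^G$ with $\sn w\le\kappa$. So in any ordering of $G$, some point lies in the level-$0$ closure of its predecessors. Greedily adding points outside the current level-$0$ closure therefore stops within $\calS+\log_2(200R)$ steps, which proves (C3).
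\end{proof}

\section{A Sharper Bound for Linear Sketches}\label{sec:linear}

For exact spans, the center can be moved continuously. The following lemma holds for all values of $d$, $b$ and $C\ge1$.

\begin{lemma}\label{lem:exact}
Consider a matroid on $E$ of rank at most $s$, where $s\ge1$ and $n\ge(5000s)^{C^2}\ln(100s)$. Draw $x$, $g$ and $S$ as in Lemma~\ref{lem:main}. Then $S$ spans $\pi(x+Cg)$ with probability at least $0.97$.
\end{lemma}

\begin{proof}
For $t>0$, let $W_x(t)$ be the largest maximizer of $t\mu_x(F)-\rk(F)$ over $F\subseteq E$. It exists because the maximizers of a supermodular function are closed under union, and it is a flat. We first note that
\begin{equation}\label{eq:mono}
t\mu_x\le t'\mu_{x'}\text{ pointwise}\quad\Longrightarrow\quad W_x(t)\subseteq W_{x'}(t').
\end{equation}
Indeed, call the two sets $W$ and $W'$. Then
\[
t'\mu_{x'}(W\setminus W')\ge t\mu_x(W\setminus W')\ge\rk(W)-\rk(W\cap W')\ge\rk(W\cup W')-\rk(W'),
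\]
so $W\cup W'$ is also a maximizer for $(x',t')$.

As $t$ grows, $W_x(t)$ increases from the set of loops to $E$. It adds at most $s$ layers $Q$, with rank increments $r_Q\ge1$ summing to at most $s$. When a layer enters, the flats before and after it are both maximizers. So a point $y\in Q$ enters at
\[
\phi_y(x)=r_Q/\mu_x(Q).
\]
For loops put $\phi_y(x)=1$. In all cases $y\in W_x(\phi_y(x))$. Let $\psi_y(x)=\sqrt{2\ln(e\,\phi_y(x))}$ and $L=\sqrt{2\ln(600s)}$.

Now let $y=\pi(x+Cg)$, and let $x_u=x+(C-u)g$ for $u\in[1,C]$. Given $x_1$, the point $y$ has law $\mu_{x_1}$. Hence $\Ex[\phi_y(x_1)]\le s+1$, and $\psi_y(x_1)\le L$ with probability at least $0.99$.

Fix $x$ and $g$, and suppose that $y$ is not a loop. By~\eqref{eq:mono}, the function $u\mapsto\ln\phi_y(x_u)$ is Lipschitz. At every $u$ it agrees with one of the finitely many smooth functions $\ln(r'/\mu_{x_u}(Q))$, where $1\le r'\le s$ is an integer and $\emptyset\ne Q\subseteq E$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So for almost every $u$, if $Q$ is the layer of $y$ at $x_u$,
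\[
\frac{d}{du}\psi_y(x_u)=\frac{\langle g,w_Q\rangle}{\psi_y(x_u)},\qquad
w_Q=\Ex_{z\sim\gamma}[z\mid\pi(x_u+z)\in Q].
\]
By~\eqref{eq:level}, $\|w_Q\|\le\psi_y(x_u)$. The derivative is therefore at most $\Gamma_u$, defined as the maximum of $0$ and of $|\langle g,w_Q\rangle|/\|w_Q\|$ over the layers at $x_u$ with $w_Q\ne0$. This bound also holds for loops.

These layers depend only on $x_u$, which is independent of $g$. Thus
\[
\Ex[(\Gamma_u-L)_+]\le2s\int_L^\infty e^{-t^2/2}\,dt\le\frac1{300L}.
\]
By Markov's inequality, $\int_1^C(\Gamma_u-L)_+\,du\le C/L$ with probability at least $0.99$. So with probability at least $0.98$ we have $\psi_y(x)\le C(L+1/L)$, which implies $\phi_y(x)\le t:=(5000s)^{C^2}$.

Finally, let $W=W_x(t)$. Every flat $F\subseteq W$ satisfies $\mu_x(W\setminus F)\ge(\rk W-\rk F)/t$. Each sample therefore multiplies the expectation of $\rk(W)-\rk(S\cap W)$ by at most $1-1/t$. After $n$ samples this expectation is at most $se^{-n/t}\le0.01$, so $S$ spans $W$ with probability at least $0.99$.
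\end{proof}

\begin{theorem}\label{thm:sketch}
Let $n$ be large, let $c>1$ and $\lambda\ge1$, and set $\zeta=1/\ln n$. There are $P,H$ for which the following holds on the equal mixture of $v^0$ and $v^1$. If $T$ is an $s\times N$ integer matrix with entries of magnitude at most $\lambda$, and some function of $Tv$ answers the diameter problem correctly with probability $2/3$, then $s=\Omega((n/\log n)^{\rho(c)})$.
\end{theorem}

\begin{proof}
There are finitely many such matrices with at most $n$ rows. So there are positive integers $P$ and $M$ with the following property for all of them: if the column of $y$ is in the real span of the columns of $S$, then $PTe_y=Ta$ for some $a\in\Z^S$ with $\|a\|_1\le M$. Set $H=100M$.

Suppose that $s\le(n/\ln n)^{1/C^2}/5000$. By Lemma~\ref{lem:exact} (or trivially, if $s=0$), the columns of both $y^+$ and $y^-$ are spanned by those of $S$ with probability at least $0.94$. In that case $Tv^1=T(v^0+a)$, where $a\in\Z^S$ depends only on $S$ and $y^\pm$, and $\|a\|_1\le2M$. Hence $\dtv(Tv^0,Tv^1)\le0.06+0.02$. By Claim~\ref{claim:gap}, no decoder succeeds with probability more than $0.54+O(1/n)$.

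Since $1/C^2\ge\rho(c)-10/\ln n$, we have $(n/\ln n)^{1/C^2}\ge e^{-10}(n/\ln n)^{\rho(c)}$. The theorem follows.
\end{proof}

To pass to streaming algorithms, we use the following known reduction.

\begin{lemma}[{\cite[Theorem~4]{KPSW25}, extended to all $m$ in~\cite[Appendix~B]{PSW26}}]\label{lem:kpsw}
Suppose that $\calA$ has bounded randomness complexity and solves the $(r,c,n)$-diameter problem on all streams with error $\delta$. For every $m\ge1$ and every distribution on inputs satisfying the promise, there is an integer linear sketch with error $O(\delta)$ on that distribution. It has at most $\calS^+(\calA,m)/\log_2(m+1)$ rows, and its entries have magnitude $O((m^2N)^{N/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $\lambda$ be the bound on the entries in Lemma~\ref{lem:kpsw}, which does not depend on the distribution. Take the distribution of Theorem~\ref{thm:sketch} for this $\lambda$, and condition it on the event of Claim~\ref{claim:gap}. This changes it by $O(1/n)$ in total variation distance. For small enough $\delta$, the sketch given by Lemma~\ref{lem:kpsw} therefore satisfies the hypothesis of Theorem~\ref{thm:sketch}. We conclude that $\calS^+(\calA,m)/\log_2(m+1)=\Omega((n/\log n)^{\rho(c)})$.
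\end{proof}

\begin{thebibliography}{KPSW25}

\bibitem[AS15]{AS15} P.~K. Agarwal and R.~Sharathkumar. Streaming algorithms for extent problems in high dimensions. \emph{Algorithmica}, 2015.

\bibitem[Cla95]{C95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM}, 1995.

\bibitem[CS10]{CS10} E.~Croot and O.~Sisask. A probabilistic technique for finding almost-periods of convolutions. \emph{Geometric and Functional Analysis}, 2010.

\bibitem[Fuj09]{F09} S.~Fujishige. Theory of principal partitions revisited. In \emph{Research Trends in Combinatorial Optimization}. Springer, 2009.

\bibitem[GH26]{GH26} J.~Giliberti and M.~Hajiaghayi. On Euclidean diameter in dynamic streams. arXiv:2611.33139, 2026.

\bibitem[HLY19]{HLY19} K.~Hosseini, S.~Lovett, and G.~Yaroslavtsev. Optimality of linear sketching under modular updates. In \emph{CCC}, 2019.

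\bibitem[Ind03]{I03} P.~Indyk. Better algorithms for high-dimensional proximity problems via asymmetric embeddings. In \emph{SODA}, 2003.

\bibitem[Ind04]{I04} P.~Indyk. Algorithms for dynamic geometric problems over data streams. In \emph{STOC}, 2004.

\bibitem[JLY26]{JLY26} C.~Jiang, Y.~Liu, and H.~Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. Preprint, 2026.

\bibitem[Kar98]{K98} D.~R. Karger. Random sampling and greedy sparsification for matroid optimization problems. \emph{Mathematical Programming}, 1998.

\bibitem[KP20]{KP20} J.~Kallaugher and E.~Price. Separations and equivalences between turnstile streaming and linear sketching. In \emph{STOC}, 2020.

\bibitem[KPSW25]{KPSW25} S.~Khanna, A.~Padaki, K.~Singal, and E.~Waingarten. A polynomial space lower bound for diameter estimation in dynamic streams. arXiv:2510.04918, 2025.

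\bibitem[KV83]{KV83} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Annals of Probability}, 1983.

\bibitem[LNW14]{LNW14} Y.~Li, H.~L. Nguyen, and D.~P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. In \emph{STOC}, 2014.

\bibitem[PSW26]{PSW26} A.~Padaki, K.~Singal, and E.~Waingarten. A near-optimal space lower bound for Euclidean diameter estimation in dynamic streams. arXiv:2609.19089, 2026.

\end{thebibliography}

\end{document}
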